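\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ERR}{\mathrm{ERR}}
\newcommand{\wh}{\widehat}

\title{A short convergence proof for $\theta$-schemes for FBSDEs\\
with monotone drivers of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lionnet, dos Reis and Szpruch
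that the $\theta$-schemes with $\theta\ge1/2$ converge with order $1/2$ for
forward--backward SDEs whose driver is monotone and grows polynomially. The
proof rests on a single one-step inequality. It expresses the stability of the
scheme and, once differentiated, it also yields the path regularity of $Z$.
Malliavin calculus and variational BSDEs are not needed. The tamed explicit
scheme is covered as well.

The second part of their theorem asserts the order $\min\{7/4,\gamma\}$ for
the trapezoidal scheme, where $\gamma$ is the order of the forward
approximation. We show by a counter-example that this is false when
$\gamma>3/2$. Under the original hypotheses we prove the order
$\min\{3/2,\gamma\}$, in which $3/2$ is optimal.
\end{abstract}

\section{Introduction}

Since Zhang (2004) and Bouchard and Touzi (2004), time discretizations of the
forward--backward SDE (FBSDE)
\begin{align}
X_t&=x_0+\int_0^t b(s,X_s)\ud s+\int_0^t\sigma(s,X_s)\ud W_s,\label{SDE}\\
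Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\ud s-\int_t^T Z_s\ud W_s\label{BSDE}
\end{align}
have usually been analyzed in two stages. One first proves that $Z$ is regular
in time, and then inserts the exact solution into the scheme. Lionnet, dos Reis
and Szpruch (2015), hereafter LRS, carried out this program for drivers such as
$f(y)=y-y^3$, which are only monotone in $y$ and which correspond, through the
Feynman--Kac formula, to reaction--diffusion PDEs.

Their main result [LRS, Theorem 4.2] concerns the $\theta$-schemes with
$\theta\ge1/2$. Its first stage goes through differentiability of the FBSDE in
$x_0$, Malliavin differentiability and a formula for $Z$ involving the inverse
of $\nabla X$. Its second stage uses a stability estimate with a remainder,
whose control requires $L^p$ bounds for the scheme. The later work of Lionnet,
dos Reis and Szpruch (2018) on explicit schemes imports the same regularity
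theory. Ackermann, Kruse and Popier (2026) give a short analysis of the implicit
Euler scheme for a class of scalar equations with bounded terminal value and no
dependence on $z$. Here we keep the full generality of LRS and reverse the usual
order: we prove regularity for the scheme, and insert the scheme into the BSDE.

\subsection*{A motivating example}

One assertion of the theorem has to be corrected before it can be proved. For
$\theta=1/2$ and $f=f(y)$ of class $C^2$, LRS state the order
$\min\{7/4,\gamma\}$ for $Y$, where $\gamma$ is the order of the approximation
of $X$. Their argument (Section 4.6 there) applies the classical remainder
formula of the trapezoidal rule to $s\mapsto f(Y_s)$, a path which in general is
not differentiable. Consider the data
\begin{equation}\label{example}
T=1,\qquad X_t=\int_0^t\sigma(s)\ud W_s\in\R,\qquad g(x)=(x,0),\qquad
f(y^1,y^2)=(0,\cos y^1).
\end{equation}
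We sample $X$ exactly, so that every $\gamma$ is admissible. The following lemma
is proved in the Appendix.

\begin{lemma}\label{lem:example}
There is a positive $1/2$-H\"older function $\sigma$ such that, for every step
$h=4^{-n}$ with $n\ge2$, the trapezoidal scheme for \eqref{example} has error
exactly $h^{3/2}/(7\pi)$ in $Y$ at time $0$.
\end{lemma}

\subsection*{Contribution and earlier work}

\begin{itemize}
\item We measure the error in the variable $A_i=Y_i+(1-\theta)hf_i$ instead of
$Y_i$. The scheme is then stable with no remainder (Lemma \ref{lem:stab}), and
its higher moments are not needed. This variable already occurs in LRS as an
abbreviation. Its use as the state variable is Dahlquist's (1976) passage to the
one-leg form of a method. For forward SDEs, see the related arguments of Mao and
Szpruch (2013), Andersson and Kruse (2017) and Wang, Wu and Dong (2020).

\item We differentiate the same inequality with respect to the starting point.
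A telescoping sum and the Gaussian Poincar\'e inequality then show that the
scheme almost solves the BSDE (Section \ref{sec:reg}). This replaces both the
regularity theory and the local error analysis of LRS. The Lipschitz bound with
which we start is as in Bender and Zhang (2008), and bounding an error by a
residual is the a posteriori approach of Bender and Steiner (2013). The
telescoping step is a discrete form of Bernstein's gradient estimate. A related
estimate for conditional variances of discrete gradients appears, for fully
coupled systems, in the preprint arXiv:2612.34219. We know that preprint only in
part and claim no priority for the device.

\item We prove the optimal order $3/2$ for the trapezoidal scheme. The
quadrature estimate behind it freezes coefficients as in Fournier and Printems
(2010) and sums over dyadic scales as in L\^e (2020). Summing the local errors
before estimating them goes back to Spijker (1971). For second-order results
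under stronger smoothness assumptions, see Crisan and Manolarakis (2014).
\end{itemize}

Section \ref{sec:prelim} lists the assumptions and the classical facts we quote.
Section \ref{sec:schemes} states the results and proves the one-step inequality,
and Section \ref{sec:reg} derives regularity from it. The proof of the order
$1/2$ ends in Section \ref{sec:half}. The trapezoidal and tamed schemes are
treated in Sections \ref{sec:trap} and \ref{sec:tamed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration
$(\cF_t)$, and let $\E_t=\E[\,\cdot\,|\cF_t]$. The processes $X,Y,Z$ take values
in $\R^d,\R^k,\R^{k\times d}$. We write $|\cdot|$ for the Euclidean norm of
vectors and matrices, $^*$ for transposition and $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$. For a partition $0=t_0<\dots<t_N=T$ we put
\[
h_i=t_{i+1}-t_i,\quad \Delta W_{i+1}=W_{t_{i+1}}-W_{t_i},\quad \E_i=\E_{t_i},
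\quad \Var_i(\xi)=\E_i|\xi-\E_i\xi|^2 .
\]
Integer subscripts refer to discrete objects, so that $Y_i$ approximates
$Y_{t_i}$.

\subsection{Setting}

The following assumptions are in force throughout. They are (HX0) and
(HY0$_{\rm loc}$) of LRS.

\medskip\noindent\textbf{(HX)} The functions $b$ and $\sigma$ are $1/2$-H\"older
in $t$ and Lipschitz in $x$, and $b(\cdot,0)$ and $\sigma(\cdot,0)$ are bounded.

\medskip\noindent\textbf{(HY)} The function $g$ is Lipschitz. For some $m\ge1$
and positive constants $L,L_t,L_x,L_y,L_z$,
\begin{align}
|f(t,x,y,z)|&\le L+L_x|x|+L_y|y|^m+L_z|z|,\label{growth}\\
\langle y-y',f(t,x,y,z)-f(t,x,y',z)\rangle&\le L_y|y-y'|^2,\label{mon}\\
|f(t,x,y,z)-f(t',x',y',z')|&\le L_t|t-t'|^{1/2}+L_x|x-x'|+L_z|z-z'|\notag\\
&\qquad+L_y(1+|y|^{m-1}+|y'|^{m-1})|y-y'|.\label{loclip}
\end{align}

\begin{remark}[Constants]\label{rem:const}
The letter $C$ stands for constants depending only on the dimensions, the
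constants in the hypotheses on $b,\sigma,g,f$, an upper bound for $T$ and, where
one occurs, the exponent $p\in[2,\infty)$. The letter $c$ stands for constants
bounded by $C(1+|x_0|)^C$. In estimates that involve the forward approximation
$(X_i)$, it may also depend on the constants in \eqref{forward}.
\end{remark}

\subsection{Basic results}

Besides It\^o calculus and Gronwall's lemma, we use four classical facts.

\begin{itemize}
\item[(B1)] The system \eqref{SDE}--\eqref{BSDE} has a unique solution, and
$\E\sup_t(|X_t|^p+|Y_t|^2)+\E\int_0^T|Z_t|^2\ud t\le c$. There is a continuous
function $u$ such that the solution started from any $(t,x)$ satisfies
$Y^{t,x}_s=u(s,X^{t,x}_s)$ [Pardoux (1999), Sections 2 and 3].

\item[(B2)] Let $\wh b,\wh\sigma$ satisfy (HX) and differ from $b,\sigma$ by at
most $Ch$, where $h\le1$. On any partition of mesh at most $h$, their Euler
scheme $(\wh X_i)$ satisfies $\E\max_i|\wh X_i|^p\le c$ and
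$\|X_t-\wh X_i\|_2\le c\sqrt h$ for $t\in[t_i,t_{i+1}]$ [Kloeden and Platen
(1992), Chapter 10, with Gronwall's lemma for the change of coefficients].

\item[(B3)] A continuous map $\Psi:\R^k\to\R^k$ with
$\langle y-y',\Psi(y)-\Psi(y')\rangle\ge\alpha|y-y'|^2$ for some $\alpha>0$ is a
bijection [Zeidler (1990), Theorem 26.A].

\item[(B4)] If $\xi\sim\mathcal N(0,hI)$ and $\varphi$ is Lipschitz and $C^1$,
then $\E[\varphi(\xi)\xi^*]=h\E\nabla\varphi(\xi)$ and
$\Var\varphi(\xi)\le h\E|\nabla\varphi(\xi)|^2$. These are integration by parts
and the Gaussian Poincar\'e inequality [Boucheron, Lugosi and Massart (2013),
Theorem 3.20].
\end{itemize}

\section{Numerical discretization and general estimates}\label{sec:schemes}

\subsection{The schemes and the main results}

Let $h=T/N$ and $t_i=ih$. We are given $\cF_{t_i}$-measurable variables $X_i$
such that, for some $\gamma\ge1/2$, every $p\ge2$ and every $N$,
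\begin{equation}\label{forward}
\max_i\|X_i\|_p\le c,\qquad \max_i\|X_{t_i}-X_i\|_p\le ch^\gamma .
\end{equation}
The $\theta$-scheme starts from $Y_N=g(X_N)$, $Z_N=0$. With
$f_i=f(t_i,X_i,Y_i,Z_i)$, it reads\footnote{LRS introduce $\E_i$ as conditioning
on $X_0,\dots,X_i$, and identify it with $\E_{t_i}$ in their proofs. For
Markovian one-step approximations of $X$ the two give the same scheme. In general
$\E_{t_i}$ is the one to use: with $X_i=W_{t_{i-1}}$ the other would force
$Z_i=0$.}
\begin{equation}\label{scheme}
\begin{aligned}
Y_i&=\E_i[Y_{i+1}+(1-\theta)hf_{i+1}]+\theta hf_i,\\
Z_i&=h^{-1}\E_i\big[(Y_{i+1}+(1-\theta)hf_{i+1})\Delta W_{i+1}^*\big].
\end{aligned}
\end{equation}
With $\bar Z_{t_i}=h^{-1}\E_i\int_{t_i}^{t_{i+1}}Z_t\ud t$, the error is
defined by
\[
\ERR^2=\max_{i\le N}\E|Y_{t_i}-Y_i|^2+\sum_{i<N}h\,\E|\bar Z_{t_i}-Z_i|^2 .
\]

\begin{theorem}\label{thm:main}
Let $\theta\in[1/2,1]$ and
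$h\le\bar h_\theta:=\min\{1,[4\theta(L_y+3d\theta L_z^2)]^{-1}\}$.
\begin{itemize}
\item[(i)] The scheme \eqref{scheme} is well defined and $\ERR\le ch^{1/2}$.
\item[(ii)] Let $\theta=1/2$, and let $f=f(y)$ be $C^2$ with second derivatives
of polynomial growth. Then $\max_i\|Y_{t_i}-Y_i\|_2\le ch^{\min\{3/2,\gamma\}}$.
\end{itemize}
\end{theorem}

Part (i), and part (ii) for $\gamma\le3/2$, are the assertions of [LRS, Theorem
4.2]. For $\gamma>3/2$ our exponent is smaller than theirs, and Lemma
\ref{lem:example} shows that it cannot be raised.

We also recover [LRS, Theorem 4.3]. Let $m>1$, let $\cT_R$ be the projection onto
the centered ball of radius $R$, and set
\begin{gather*}
c_1=2(L_y+12dL_z^2+2L_y^2),\qquad c_2=\frac{\max\{L^2,L_x^2\}}{4dL_z^2},\\
\rho=h^{-1/(2m-2)},\qquad L_h=\frac{\rho\,e^{-c_1T/2}}{\sqrt3},\qquad
K_h=\frac{L_h}{\sqrt{c_2T}}.
\end{gather*}
The tamed scheme is \eqref{scheme} with $\theta=0$, $Y_N=\cT_{L_h}g(X_N)$ and
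$f_i=f(t_i,\cT_{K_h}X_i,Y_i,Z_i)$.

\begin{theorem}\label{thm:tamed}
If $h\le1/(32dL_z^2)$ and $3e^{c_1T}c_2T\le\rho^2$, the tamed scheme satisfies
$\ERR\le ch^{1/2}$.
\end{theorem}

\subsection{The one-step inequality}

We first separate the linear part of the scheme from the driver. Here and in
Section \ref{sec:reg} the partition need not be uniform. We assume only that
$h_i\le h\le\bar h_\theta$.

\begin{definition}
The \emph{$\theta$-sequence} generated by $A_N\in L^2(\cF_T)$ and
$F_i\in L^2(\cF_{t_i})$, $i<N$, is given by the backward recursion
\begin{equation}\label{seq}
\begin{aligned}
P_i&=\E_iA_{i+1},&\qquad Z_i&=h_i^{-1}\E_i[A_{i+1}\Delta W_{i+1}^*],\\
Y_i&=P_i+\theta h_iF_i,&\qquad A_i&=P_i+h_iF_i .
\end{aligned}
\end{equation}
\end{definition}

Since $Z_i\Delta W_{i+1}$ is a conditional orthogonal projection of
$A_{i+1}-P_i$, we have
\begin{equation}\label{bessel}
h_i|Z_i|^2\le\Var_i(A_{i+1}).
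\end{equation}
The scheme \eqref{scheme} is the $\theta$-sequence with
$A_N=Y_N+(1-\theta)hf_N$ and $F_i=f(t_i,X_i,Y_i,Z_i)$. It is well defined for
$\theta\ge1/2$. Indeed, $\theta h_iL_y\le1/4$, so by (B3) the equation
$Y_i=P_i+\theta h_if(t_i,X_i,Y_i,Z_i)$ has a unique solution. By \eqref{mon} and
\eqref{loclip} this solution is a Lipschitz function of $(P_i,X_i,Z_i)$. Hence
$Y_i$, $F_i=(Y_i-P_i)/(\theta h_i)$ and $A_i$ are in $L^2$ whenever $A_{i+1}$ is.

\begin{lemma}[Stability]\label{lem:stab}
Let $\theta\in[1/2,1]$. Consider a $\theta$-sequence with
$F_i=f(t_i,X_i,Y_i,Z_i)$ and an arbitrary second one, marked by primes. Write
$\delta A_i=A_i-A_i'$, and so on, and define the defect
$e_i=f(t_i,X_i,Y_i',Z_i')-F_i'$. Then
\begin{align}
|\delta A_i|^2&\le(1+Ch_i)|\E_i\delta A_{i+1}|^2
 +\tfrac23\Var_i(\delta A_{i+1})+Ch_i|e_i|^2,\label{onestep}\\
|\delta Y_i|^2&\le C\big(\E_i|\delta A_{i+1}|^2+h_i^2|e_i|^2\big).\label{YfromA}
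\end{align}
Consequently,
\begin{equation}\label{global}
\max_{i<N}\E|\delta Y_i|^2+\sum_{i<N}h_i\E|\delta Z_i|^2
\le C\Big(\E|\delta A_N|^2+\sum_{i<N}h_i\E|e_i|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $i$, and put $\tau=h_i$ and $\kappa=2L_y+3L_z^2$. The step
restriction gives $\theta\tau L_y\le1/4$, $\theta^2\tau L_z^2\le1/12$ and
$\kappa\tau\le1$. By \eqref{mon} and the Lipschitz condition in $z$,
\begin{equation}\label{inner}
\langle\delta Y,\delta F\rangle\le L_y|\delta Y|^2+|\delta Y|(L_z|\delta Z|+|e|).
\end{equation}
Multiplying $\delta Y=\delta P+\theta\tau\delta F$ by $\delta Y$, we find
$|\delta Y|\le\frac43(\theta\tau L_z|\delta Z|+|\delta P|+\tau|e|)$. Since
$(4/3)^2<2$, it follows that
\begin{equation}\label{dY}
|\delta Y|^2\le\tfrac16\tau|\delta Z|^2+C(|\delta P|^2+\tau^2|e|^2).
\end{equation}
Next, $\delta A-\delta P=\tau\delta F$ and
$\delta A+\delta P=2\delta Y-(2\theta-1)\tau\delta F$, so that
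\begin{equation}\label{identity}
|\delta A|^2-|\delta P|^2
=2\tau\langle\delta Y,\delta F\rangle-(2\theta-1)\tau^2|\delta F|^2 .
\end{equation}
We discard the last term because $\theta\ge1/2$. By \eqref{inner}, Young's
inequality and \eqref{dY},
\[
|\delta A|^2-|\delta P|^2
\le2\kappa\tau|\delta Y|^2+\tfrac13\tau|\delta Z|^2+\tfrac{\tau}{\kappa}|e|^2
\le\tfrac23\tau|\delta Z|^2+C\tau(|\delta P|^2+|e|^2).
\]
By \eqref{bessel}, this gives \eqref{onestep}, and \eqref{dY} gives
\eqref{YfromA}. Taking expectations in \eqref{onestep}, we get
\[
\E|\delta A_i|^2+\tfrac13\E\Var_i(\delta A_{i+1})
\le(1+Ch_i)\E|\delta A_{i+1}|^2+Ch_i\E|e_i|^2 .
\]
Iteration bounds $\max_i\E|\delta A_i|^2+\sum_i\E\Var_i(\delta A_{i+1})$ by the
right-hand side of \eqref{global}. We conclude by \eqref{YfromA} and
\eqref{bessel}.
\end{proof}

\section{A reference scheme and path regularity}\label{sec:reg}

Let $\wh b,\wh\sigma,\wh g,\wh f$ be the convolutions of $b,\sigma,g,f$, in all
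variables except time, with smooth probability densities supported in the
centered ball of radius $h$. Convolution preserves \eqref{mon} and all global
Lipschitz constants, so Lemma \ref{lem:stab} holds for $\wh f$. Moreover,
\begin{equation}\label{moll}
|\wh b-b|+|\wh\sigma-\sigma|+|\wh g-g|\le Ch,\qquad
|\wh f-f|\le Ch(1+|y|^{m-1}).
\end{equation}
Define the Euler scheme by $\wh X_0=x_0$ and $\wh X_{i+1}=\Phi_i(\wh X_i)$, where
\[
\Phi_i(x)=x+\wh b(t_i,x)h_i+\wh\sigma(t_i,x)\Delta W_{i+1}.
\]
For $\theta\in[1/2,1]$, the \emph{reference scheme} is the $\theta$-sequence with
$\wh A_N=\wh g(\wh X_N)$ and $\wh F_i=\wh f(t_i,\wh X_i,\wh Y_i,\wh Z_i)$. The
part of its martingale increment that $\wh Z_i$ fails to capture is
\[
M_{i+1}=\wh A_{i+1}-\wh P_i-\wh Z_i\Delta W_{i+1}.
\]

\subsection{Regularity of the reference scheme}

\begin{proposition}\label{prop:reg}
We have $|\wh Y_i|+|\wh Z_i|\le C(1+|\wh X_i|)$,
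$\|\wh A_{i+1}-\wh P_i\|_p\le c\sqrt h$ and
\[
\sum_{i<N}\E|M_{i+1}|^2\le ch .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Lipschitz bound.} We have $\wh A_i=a_i(\wh X_i)$ for deterministic
functions $a_i$. Here $a_N=\wh g$, and $a_i(x)$ is the output of one step with
input $a_{i+1}(\Phi_i(x))$ and driver $\wh f(t_i,x,\cdot,\cdot)$. If we compare
the steps at $x$ and $x'$, the defect is at most $L_x|x-x'|$. With
$\xi=a_{i+1}(\Phi_i(x))-a_{i+1}(\Phi_i(x'))$, inequality \eqref{onestep} becomes
\begin{equation}\label{twopoint}
|a_i(x)-a_i(x')|^2\le(1+Ch_i)|\E\xi|^2+\tfrac23\Var\xi+Ch_i|x-x'|^2 .
\end{equation}
Since $\E|\Phi_i(x)-\Phi_i(x')|^2\le(1+Ch_i)|x-x'|^2$, we obtain
$\mathrm{Lip}(a_i)^2\le(1+Ch_i)\mathrm{Lip}(a_{i+1})^2+Ch_i$. Thus
$\mathrm{Lip}(a_i)\le C$, and
$\|\wh A_{i+1}-\wh P_i\|_p\le C\|\wh X_{i+1}-\wh X_i\|_p\le c\sqrt h$.

Now compare the step at $x$ with the zero sequence, whose defect is
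$\wh f(t_i,x,0,0)$. Since $\E[1+|\Phi_i(x)|^2]\le(1+Ch_i)(1+|x|^2)$, the numbers
$\sup_x|a_i(x)|^2/(1+|x|^2)$ obey the same recursion and are bounded by $C$. Then
\eqref{YfromA} gives $|\wh Y_i|\le C(1+|\wh X_i|)$.

\emph{Step 2: the variances of the gradient telescope.} Each $a_i$ is $C^1$, by
induction: we differentiate under the expectations and use the implicit function
theorem, the matrix $I-\theta h_i\nabla_y\wh f$ being invertible by \eqref{mon}.
Put $G=(\nabla a_{i+1})(\Phi_i(x))$, $J=\nabla\Phi_i(x)$ and $v^2=\Var G$. By
Step 1, $|G|\le C$. Divide \eqref{twopoint} by $|x-x'|^2$, let $x'\to x$ along
each coordinate axis, and add the results:
\[
|\nabla a_i(x)|^2\le|\E[GJ]|^2+\tfrac23\Var(GJ)+Ch_i .
\]
We have $\|J-I\|_2\le C\sqrt{h_i}$ and $|\E J-I|\le Ch_i$. Writing
$\E[GJ]=\E G\,\E J+\E[(G-\E G)(J-I)]$ and $GJ=G+G(J-I)$, we see that
\[
|\E[GJ]|\le|\E G|+Cv\sqrt{h_i}+Ch_i,\qquad \Var(GJ)^{1/2}\le v+C\sqrt{h_i}.
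\]
As $|\E G|^2=\E|G|^2-v^2$, it follows that
\[
|\nabla a_i(x)|^2\le\E|G|^2-\tfrac13v^2+Cv\sqrt{h_i}+Ch_i
\le\E|G|^2-\tfrac14v^2+Ch_i .
\]
Set $G_i=\nabla a_i(\wh X_i)$ and $v_i^2=\Var_i(G_{i+1})$. At $x=\wh X_i$ the last
inequality says that $v_i^2\le4(\E_i|G_{i+1}|^2-|G_i|^2)+Ch_i$. Therefore
\begin{equation}\label{telescope}
\E_i\sum_{j=i}^{N-1}v_j^2\le C\qquad\text{for every }i<N.
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} We apply (B4) conditionally on
$\cF_{t_i}$. It gives first $\wh Z_i=\E_i[G_{i+1}]\wh\sigma(t_i,\wh X_i)$, whence
$|\wh Z_i|\le C(1+|\wh X_i|)$. As a function of $\Delta W_{i+1}$, the variable
$M_{i+1}$ is thus centered with gradient
$(G_{i+1}-\E_iG_{i+1})\wh\sigma(t_i,\wh X_i)$. Hence
\[
\E_i|M_{i+1}|^2\le Ch\,w_iv_i^2,\qquad w_i:=1+\max_{j\le i}|\wh X_j|^2 .
\]
The weights $w_i$ are adapted and nondecreasing. With $w_{-1}=0$, summation by
parts, \eqref{telescope} and (B2) give
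\[
\E\sum_{j<N}w_jv_j^2=\E\sum_{i<N}(w_i-w_{i-1})\,\E_i\sum_{j=i}^{N-1}v_j^2
\le C\,\E w_{N-1}\le c.\qedhere
\]
\end{proof}

\subsection{Comparison with the BSDE}

\begin{proposition}\label{prop:ref}
The reference scheme satisfies
\[
\max_{i<N}\sup_{t\in[t_i,t_{i+1}]}\E|Y_t-\wh Y_i|^2
+\sum_{i<N}\E\int_{t_i}^{t_{i+1}}|Z_t-\wh Z_i|^2\ud t\le ch .
\]
\end{proposition}

\begin{proof}
By martingale representation,
$\wh A_{i+1}-\wh P_i=\int_{t_i}^{t_{i+1}}V_t\ud W_t$ for some $V$. Define
\[
U_t=\E_t\wh A_{i+1}+(t_{i+1}-t)\wh F_i,\qquad t\in[t_i,t_{i+1}].
\]
Then $U$ is continuous, $U_{t_i}=\wh A_i$, and
$\mathrm dU_t=-\wh F_i\ud t+V_t\ud W_t$ on $[t_i,t_{i+1}]$. Proposition
\ref{prop:reg} shows that $\wh Y_i$, $\wh Z_i$ and $\wh F_i$ are bounded by $c$ in
every $L^p$. Since $M_{i+1}=\int_{t_i}^{t_{i+1}}(V_t-\wh Z_i)\ud W_t$, it also
gives
\begin{equation}\label{UV}
\|U_t-\wh Y_i\|_p\le c\sqrt h,\qquad
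\sum_{i<N}\E\int_{t_i}^{t_{i+1}}|V_t-\wh Z_i|^2\ud t\le ch .
\end{equation}
By \eqref{loclip} and \eqref{moll}, the residual $r_t=f(t,X_t,U_t,V_t)-\wh F_i$
satisfies
\[
|r_t|\le C\big(\sqrt h+|X_t-\wh X_i|+|V_t-\wh Z_i|\big)
+C\big(1+|U_t|^{m-1}+|\wh Y_i|^{m-1}\big)\big(|U_t-\wh Y_i|+h\big).
\]
So $\E\int_0^T|r_t|^2\ud t\le ch$, by \eqref{UV}, (B2) and H\"older's inequality.
Also $\E|Y_T-U_T|^2\le ch$. It\^o's formula for $|Y-U|^2$ and \eqref{mon} now give
\begin{align*}
&\E|Y_t-U_t|^2+\E\int_t^T|Z_s-V_s|^2\ud s\\
&\qquad\le ch+2\E\int_t^T|Y_s-U_s|\big(L_y|Y_s-U_s|+L_z|Z_s-V_s|+|r_s|\big)\ud s\\
&\qquad\le ch+C\int_t^T\E|Y_s-U_s|^2\ud s+\frac12\E\int_t^T|Z_s-V_s|^2\ud s .
\end{align*}
Gronwall's lemma and \eqref{UV} finish the proof.
\end{proof}

\subsection{Path regularity}

The $L^2$-regularity of $Z$ is now a by-product. We need it only for Theorem
\ref{thm:main}(ii). For an interval $I\subset[0,T]$ with left endpoint $a$, let
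\[
\zeta_I=\frac1{|I|}\E_a\int_IZ_t\ud t,\qquad
\omega(I)^2=\E\int_I|Z_t-\zeta_I|^2\ud t .
\]

\begin{corollary}\label{cor:path}
We have $\|Y_t\|_p+\|\zeta_I\|_p\le c$, $\|Z_t\|_p\le c$ for almost every $t$, and
$\|Y_t-Y_s\|_2\le c|t-s|^{1/2}$. Every finite family of nonoverlapping intervals
of length at most $\lambda$ satisfies $\sum_I\omega(I)^2\le c\lambda$.
\end{corollary}

\begin{proof}
Take $\theta=1$. Letting $h\to0$ in Propositions \ref{prop:reg} and
\ref{prop:ref}, we get $|Y_t|+|Z_t|\le C(1+|X_t|)$ almost everywhere. Together
with the continuity of $Y$ and \eqref{BSDE}, this proves the first sentence. If
$\lambda\le\bar h_1$, complete the family to a partition of mesh at most $\lambda$
and use Proposition \ref{prop:ref} with $h=\lambda$, noting that $\zeta_I$
minimizes $\E\int_I|Z_t-\zeta|^2\ud t$ over $\zeta\in L^2(\cF_a)$. If
$\lambda>\bar h_1$, use $\sum_I\omega(I)^2\le\E\int_0^T|Z_t|^2\ud t\le c$.
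\end{proof}

\section{Convergence of the $\theta$-schemes for $1/2\le\theta\le1$}

\subsection{The order $1/2$}\label{sec:half}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Apply Lemma \ref{lem:stab} to the scheme \eqref{scheme}, with the reference scheme
as the primed sequence. Then
\begin{align*}
\delta A_N&=g(X_N)-\wh g(\wh X_N)+(1-\theta)hf(T,X_N,g(X_N),0),\\
e_i&=f(t_i,X_i,\wh Y_i,\wh Z_i)-\wh f(t_i,\wh X_i,\wh Y_i,\wh Z_i).
\end{align*}
Both are bounded by $c\sqrt h$ in $L^2$, by (HY), \eqref{forward}, (B2),
\eqref{moll} and the bound on $\wh Y_i$. Thus \eqref{global} gives
\[
\max_{i<N}\E|Y_i-\wh Y_i|^2+\sum_{i<N}h\,\E|Z_i-\wh Z_i|^2\le ch .
\]
Jensen's inequality gives
$h\E|\bar Z_{t_i}-\wh Z_i|^2\le\E\int_{t_i}^{t_{i+1}}|Z_t-\wh Z_i|^2\ud t$, and
$\|Y_T-Y_N\|_2\le ch^\gamma$ by \eqref{forward}. The result follows from
Proposition \ref{prop:ref}.
\end{proof}

\subsection{The trapezoidal scheme}\label{sec:trap}

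We now work under the hypotheses of Theorem \ref{thm:main}(ii). Lemma
\ref{lem:stab} will reduce that statement to the following quadrature estimate.

\begin{lemma}\label{lem:quad}
The function $q(s)=\E f(Y_s)$ satisfies
\[
\Big|\int_0^Tq(s)\ud s-\frac h2\sum_{i<N}\big(q(t_i)+q(t_{i+1})\big)\Big|
\le ch^{3/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $q$ is absolutely continuous and $q'=\beta+\mu$, where
\[
\beta(s)=-\E[\nabla f(Y_s)f(Y_s)],\qquad\mu(s)=\E\Gamma_0(Y_s,Z_s),\qquad
\Gamma_0(y,z)=\frac12\sum_{l=1}^d\nabla^2f(y)[z^l,z^l],
\]
and $z^l$ are the columns of $z$. The quadrature error equals $\int_0^T\psi q'$,
where $\psi(s)=t_i+h/2-s$ on $[t_i,t_{i+1})$. The function $\psi$ has mean zero on
each of these intervals, and $\beta$ is $1/2$-H\"older by Corollary
\ref{cor:path}. So $|\int\psi\beta|\le ch^{3/2}$, and it remains to bound
$\int\psi\mu$. The primitive of $\psi$ vanishes at $0$ and $T$ and is at most
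$h^2$. Hence, for $\varphi$ of finite total variation $\mathrm{TV}(\varphi)$,
\begin{equation}\label{saw}
\Big|\int_0^T\psi\varphi\Big|
\le\min\big\{h\|\varphi\|_{L^1},\,h^2\,\mathrm{TV}(\varphi)\big\}.
\end{equation}
We split $\mu$ into pieces to which \eqref{saw} applies.

\emph{Step 1: Gaussian smoothing.} Let $p_r$ be the density of $W_r$,
$0<r\le T$. Two integrations by parts and the heat equation give
\[
\Gamma_r(y,z):=\E\Gamma_0(y+zW_r,z)=\int f(y+zw)\,\partial_rp_r(w)\ud w .
\]
Let $j\in\{0,1\}$. The kernel $\partial_r^{j+1}p_r$ is even, has integral zero and
is bounded in modulus by $Cr^{-j-1}p_{2r}$. After differentiating
$\partial_r^j\Gamma_r$ in $y$ or $z$, we may therefore replace $\nabla f(y+zw)$ by
$\nabla f(y+zw)-\nabla f(y)$. This difference is at most $|w|$ times a polynomial
in $|y|,|z|,|w|$, and the $z$-derivative carries one more factor $w$. Each factor
$|w|$ contributes $\sqrt r$ to the integral, so
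\begin{equation}\label{smooth}
r^j\big|\partial_r^j\Gamma_r(y,z)-\partial_r^j\Gamma_r(y',z')\big|
\le\Pi\,\big(r^{-1/2}|y-y'|+|z-z'|\big),
\end{equation}
where $\Pi=C(1+|y|+|y'|+|z|+|z'|)^C$. Note also that $\Gamma_r(y,0)=0$.

\emph{Step 2: dyadic approximation.} For $n\ge0$ let $\lambda=\lambda_n=2^{-n}T$,
and cut $[0,T)$ into the cells $[\ell\lambda,(\ell+1)\lambda)$, $0\le\ell<2^n$. On
the cell $\ell=0$ put $\mu_n=0$. On a cell $\ell\ge1$ put $a=(\ell-1)\lambda$,
$I=[a,a+2\lambda]$ and
\[
\mu_n(s)=\E\Gamma_0\big(Y_a+\zeta_I(W_s-W_a),\zeta_I\big)
=\E\Gamma_{s-a}(Y_a,\zeta_I).
\]
In particular $\mu_0=0$. By Corollary \ref{cor:path}, the argument of $\Gamma_0$
is bounded in every $L^p$ and tends to $(Y_s,Z_s)$ in
$L^2(\mathrm ds\otimes\mathrm d\mathbb P)$ as $n\to\infty$. Since $\Gamma_0$ is
continuous with polynomial growth, $\mu_n\to\mu$ in $L^1(0,T)$. Thus
$\mu=\sum_{n\ge1}D_n$, where $D_n=\mu_n-\mu_{n-1}$.

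\emph{Step 3: consecutive scales.} Fix $n\ge1$ and a cell $\ell\ge2$. There
$\mu_{n-1}$ is built from an interval $I'=[a',a'+4\lambda]$ that contains $I$. By
independence of Brownian increments,
\[
\mu_{n-1}(s)=\E\Gamma_{s-a}(\widetilde Y,\zeta_{I'}),\qquad
\widetilde Y=Y_{a'}+\zeta_{I'}(W_a-W_{a'}).
\]
Equation \eqref{BSDE} gives $\|Y_a-\widetilde Y\|_2\le c\lambda+\omega(I')$, and
Jensen's inequality gives $\|\zeta_I-\zeta_{I'}\|_2\le\lambda^{-1/2}\omega(I')$.
We use \eqref{smooth} with $r=s-a\ge\lambda$ and the Cauchy--Schwarz inequality.
With suprema taken over the cell,
\[
S_\ell:=\sup|D_n|+\lambda\sup|D_n'|\le c\lambda^{-1/2}\big(\lambda+\omega(I')\big).
\]
On the cells $\ell=0,1$ we have $\mu_{n-1}=0$, and \eqref{smooth} with
$(y',z')=(y,0)$ gives $S_\ell\le c$. When $\ell$ runs through one residue class
modulo $4$, the intervals $I'$ do not overlap. So Corollary \ref{cor:path} yields
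$\sum_\ell\omega(I')\le(2^n\,c\lambda)^{1/2}\le c$, and
$\sum_\ell S_\ell\le c\lambda^{-1/2}$. Consequently
\[
\|D_n\|_{L^1}\le\lambda\sum_\ell S_\ell\le c\lambda^{1/2},\qquad
\mathrm{TV}(D_n)\le2\sum_\ell S_\ell\le c\lambda^{-1/2}.
\]
By \eqref{saw} we are left with two geometric sums:
\[
\Big|\int_0^T\psi\mu\Big|
\le c\sum_{\lambda_n\le h}h\lambda_n^{1/2}+c\sum_{\lambda_n>h}h^2\lambda_n^{-1/2}
\le ch^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $i<N$ let
\[
R_i=\E_i\Big[\int_{t_i}^Tf(Y_s)\ud s
-\frac h2\sum_{j=i}^{N-1}\big(f(Y_{t_j})+f(Y_{t_{j+1}})\big)\Big].
\]
By (B1) and the Markov property, $R_i$ is the quadrature error of Lemma
\ref{lem:quad} for the system started from $(t_i,x)$, evaluated at $x=X_{t_i}$. In
view of Remark \ref{rem:const}, $|R_i|\le C(1+|X_{t_i}|)^Ch^{3/2}$, so
$\|R_i\|_p\le ch^{3/2}$ for every $p$.

Take as primed sequence in Lemma \ref{lem:stab} the $\frac12$-sequence generated
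by $A_N'=Y_T+\frac h2f(Y_T)$ and $F_i'=f(Y_{t_i})$. Unwinding \eqref{seq} and
comparing with \eqref{BSDE} shows that $Y_i'=Y_{t_i}-R_i$. Thus
$e_i=f(Y_{t_i}-R_i)-f(Y_{t_i})$. By \eqref{loclip}, \eqref{forward} and H\"older's
inequality, $\|e_i\|_2\le ch^{3/2}$ and
$\|\delta A_N\|_2+\|Y_T-Y_N\|_2\le ch^\gamma$. Now \eqref{global} gives
\[
\|Y_{t_i}-Y_i\|_2\le\|R_i\|_2+\|Y_i'-Y_i\|_2\le c(h^{3/2}+h^\gamma).\qedhere
\]
\end{proof}

\begin{remark}
The last proof gives the order $\min\{2,\gamma\}$ whenever $\|R_i\|_p\le ch^2$ for
all $p$. This is the case if $X$ is a Brownian motion, $f$ is smooth and
$u\in C_b^\infty$, because $q''$ is then bounded uniformly in the starting point.
The FitzHugh--Nagumo test case of LRS is of this kind.
\end{remark}

\section{Convergence of the tamed explicit scheme}\label{sec:tamed}

The tamed scheme is a $0$-sequence with $F_i=f_i$. Thus $Y_i=P_i$ for $i<N$, and
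$A_i=Y_i+hf_i$ for $i\le N$. The last term of \eqref{identity} now has the wrong
sign. It is controlled by a pathwise bound due to LRS, whose proof we include as
Step 1.

\begin{proof}[Proof of Theorem \ref{thm:tamed}]
\emph{Step 1: $|Y_i|\le\rho$.} Suppose that $|Y_i|\le\rho$ for some $i$, and put
$Q=L^2+L_x^2K_h^2+L_z^2|Z_i|^2$. By \eqref{growth}, \eqref{mon}, the identity
$h\rho^{2m-2}=1$ and the restriction on $h$,
\[
2\langle Y_i,f_i\rangle\le(2L_y+24dL_z^2)|Y_i|^2+\frac Q{8dL_z^2},\qquad
h|f_i|^2\le4L_y^2|Y_i|^2+\frac Q{8dL_z^2}.
\]
Hence $|A_i|^2\le(1+c_1h)(|Y_i|^2+h|Z_i|^2)+c_2h(1+K_h^2)$. By \eqref{bessel},
$|Y_{i-1}|^2+h|Z_{i-1}|^2\le\E_{i-1}|A_i|^2$. Backward induction therefore gives
\[
|Y_i|^2+h|Z_i|^2\le e^{c_1(T-t_i)}\big(L_h^2+c_2(T-t_i)(1+K_h^2)\big)\le\rho^2 .
\]

\emph{Step 2: comparison.} We may assume $h\le\bar h_1$, since this excludes only
finitely many $N$, each with finite error. Take the reference scheme with
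$\theta=1$, and let the primed sequence be the $0$-sequence generated by $\wh A_N$
and $(\wh F_i)$. Then $Y_i'=\wh Y_i-h\wh F_i$ and $Z_i'=\wh Z_i$, and the defect is
$e_i=f(t_i,\cT_{K_h}X_i,Y_i',Z_i')-\wh F_i$. We have
$|\xi-\cT_R\xi|\le R^{1-m}|\xi|^m$ and $\rho^{1-m}=\sqrt h$. So, as in Section
\ref{sec:half}, $\|\delta A_N\|_2+\|e_i\|_2\le c\sqrt h$.

Drop the index $i$. By Step 1, $h|Y|^{2m-2}\le1$, and either $h|Y'|^{2m-2}\le1$ or
$|\delta Y|\le2|Y'|$. In both cases \eqref{loclip} and $3hL_z^2\le1/3$ give
\[
h|\delta F|^2\le C|\delta Y|^2+Ch|Y'|^{2m}+\tfrac13|\delta Z|^2+3|e|^2 .
\]
By \eqref{inner},
$2\langle\delta Y,\delta F\rangle\le C|\delta Y|^2+\frac13|\delta Z|^2+|e|^2$.
Insert both bounds into \eqref{identity}, with $\theta=0$ and $\delta Y=\delta P$.
We obtain \eqref{onestep}, and hence \eqref{global}, with $|e_i|^2+h|Y_i'|^{2m}$ in
place of $|e_i|^2$. Since $\E|Y_i'|^{2m}\le c$ and $\|Y_i'-\wh Y_i\|_2\le ch$,
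Proposition \ref{prop:ref} concludes the proof as in Section \ref{sec:half}.
\end{proof}

\appendix
\section*{Appendix: The motivating example}

\begin{proof}[Proof of Lemma \ref{lem:example}]
For $t\in[0,1]$ let
\[
q(t)=1-\frac t2+\frac1{8\pi}\sum_{j\ge1}8^{-j}\big(\cos(2\pi4^jt)-1\big),\qquad
q'(t)=-\frac12-\frac14\sum_{j\ge1}2^{-j}\sin(2\pi4^jt).
\]
Then $q(0)=1$, $-3/4\le q'\le-1/4$ and $q\ge1/4$. The derivative $q'$ is
$1/2$-H\"older, because $\sum_j2^{-j}\min\{1,4^j\varepsilon\}\le C\sqrt\varepsilon$.
So $\sigma=(-2q'/q)^{1/2}$ is positive and $1/2$-H\"older. The data
\eqref{example} satisfy all hypotheses of Theorem \ref{thm:main}(ii), with $m=1$,
all constants in (HY) equal to $1$, and $\bar h_{1/2}=1/5$.

The variable $X_t$ is centered Gaussian with variance $-2\log q(t)$, so
$\E\cos X_t=q(t)$. The first component of $Y_t$ is $X_t$, and that of $Y_i$ is
$X_{t_i}$. At time $0$ the second components are therefore $\int_0^1q$ for the
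BSDE and the trapezoidal sum of $q$ for the scheme. The trapezoidal rule with
$h=4^{-n}$ is exact for affine functions and for $\cos(2\pi4^jt)$ with $j<n$. For
$j\ge n$ it returns $1$ instead of $0$. The error is thus
$\frac1{8\pi}\sum_{j\ge n}8^{-j}=h^{3/2}/(7\pi)$.
\end{proof}

\end{document}
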